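\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}

\begin{document}
\title[Noncommutative localizations]{Noncommutative localizations of quantum affine spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Dosi proved that the structure sheaf of the formal geometry of a contractive quantum plane yields Taylor localizations over Runge $q$-open sets. We show that it yields absolute localizations over all $q$-open sets, and that it extends to a presheaf of localizations on the whole Euclidean topology. These are cases of a theorem on quantum affine spaces of any dimension and with any parameters, which gives a necessary and sufficient condition for the localization property over Stein open sets. In particular, the PI-envelope of every quantum affine space is an absolute localization. We also construct a bounded pseudoconvex domain in $\CC^3$ whose algebra of holomorphic functions is not an absolute localization of the polynomial algebra. This answers a question of Aristov and Pirkovskii.
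\end{abstract}
\maketitle

\section{Introduction}

A homomorphism $B\to A$ of an algebra into a Fr\'echet algebra is a \emph{localization} in the sense of J.~L.~Taylor \cite{T} when the homology of Fr\'echet $A$-bimodules can be computed over $B$. For the algebras that concern us, this amounts to the exactness of a Koszul complex of free $A$-bimodules. Taylor also singled out the \emph{absolute localizations}, for which this complex splits by continuous linear maps. Only then is it a projective resolution in the sense of topological homology, so that it computes $\operatorname{Ext}$ and bounds the projective dimensions of $A$-modules. The two notions are also known as weak and strong homological epimorphisms \cite{AP}.

For $B=\CC[z_1,\dots,z_n]$, Taylor showed that $\cO(U)$ is a localization if $U$ is a domain of holomorphy, and an absolute one if $U$ is a polydomain. O.~Yu.~Aristov and A.~Yu.~Pirkovskii asked whether every open embedding of Stein spaces gives an absolute localization \cite[Question 6.1]{AP}. Noncommutative examples of absolute localizations include the Arens--Michael envelopes of the quantum plane \cite{P} and of the enveloping algebras of solvable Lie algebras \cite{A1}.

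Let $\fA_q$ be the quantum plane, with the relation $yx=qxy$, $0<|q|<1$. Its envelope with respect to Banach algebras with a polynomial identity (the PI-envelope) is described in \cite{A2}. The characters of this envelope form the union $\CC_{xy}=\CC_x\cup\CC_y$ of two lines. A nonempty open set $U=U_x\cup U_y$ in $\CC_{xy}$ is $q$-open if $0\in U$ and $qU\subseteq U$. To such a set A.~Dosi attaches the algebra
\[
\cF_q(U)=\cO(U_x)[[y]]\underset{\CC_q[[x,y]]}{\times}[[x]]\cO(U_y).
\]
The main theorem of \cite{D1} says that the three algebras on the right are localizations of $\fA_q$, and that $\cF_q(U)$ is a localization provided $U_x$ and $U_y$ are Runge sets. This theorem is applied to functional calculus in \cite{D2}.

In this paper we remove the Runge condition and strengthen the conclusion: \emph{all four algebras are absolute localizations for every $q$-open set $U$.} For ordinary localizations even $q$-openness is unnecessary. We extend $\cF_q$ to a presheaf on the Euclidean topology of $\CC_{xy}$ and prove that \emph{$\fA_q\to\cF_q(U)$ is a localization for every open set $U$.}

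Our main result, Theorem \ref{main}, treats a quantum affine space with any number of generators and any matrix $\bq$ of parameters. The two lines are replaced by a union $Z$ of coordinate subspaces, which carries a presheaf $\cF$. We determine exactly the Stein open sets $U\subseteq Z$ for which $\cF(U)$ is a localization. The condition is the acyclicity of certain finite unions of boxes in $\mathbb R^n$. It always holds for $n=2$, and it can fail for $n=3$. The localization is absolute for every $\bq$-open polydomain. This covers the PI-envelope for all $\bq$, and all $\bq$-open sets when no parameter is a root of unity. Neither hypothesis in the statement on absolute localizations can be dropped, as the two counterexamples of Section \ref{app} show. The second of them is a bounded pseudoconvex domain in $\CC^3$, and it answers the question of Aristov and Pirkovskii in the negative.

The proof in \cite{D1} analyses the Koszul complex of $\cF_q(U)$ directly and uses the density of $\fA_q$. We treat each coordinate subspace separately (Section \ref{faces}) and then glue by means of a \v Cech resolution (Section \ref{gluing}), so that no approximation is needed. The construction of $\cF$ and its decomposition in Section \ref{geometry} generalize those of Dosi for the plane. The elimination of one variable at a time in Proposition \ref{absolute} is in the spirit of Pirkovskii's work on Ore extensions \cite{P}.

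Finally, in Section \ref{spectra} we turn to Banach modules. For the $q$-topology, the Putinar spectrum is the $q$-closure of the Taylor spectrum and can be much larger than it \cite{D1}. For the extended presheaf the two spectra coincide.

\section{Preliminaries}

Algebras are complex and unital, and $\ptn$ is the completed projective tensor product. We put $[n]=\{1,\dots,n\}$ and $\cO(\varnothing)=0$. For $S\subseteq[n]$, the sets $\CC^S$ and $\ZZ_+^S$ consist of the vectors supported in $S$, the complement of $S$ is $S^c$, and $1_S$ is its indicator vector. Vectors are ordered coordinatewise, and $[k,l]$ is the box $\{t\in\mathbb R^n:k\le t\le l\}$. Stein open sets may be empty or disconnected.

\subsection{Triangular complexes}
We work with bounded complexes of Fr\'echet spaces. Such a complex is \emph{admissible} if it has a continuous linear contracting homotopy. A morphism is a \emph{weak equivalence} if its cone is exact, and a \emph{strong equivalence} if its cone is admissible. If two of $\varphi$, $\psi$, $\psi\varphi$ are equivalences of one kind, then so is the third. The functor $E\ptn-$ commutes with countable products and preserves strong equivalences. It preserves weak equivalences if $E$ is nuclear or if both complexes are nuclear \cite[Appendix 1]{EP}.

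The weak form of the next lemma is due to Aristov and Dosi \cite[Lemma 2.1]{D1}.

\begin{lemma}\label{tri}
Let $\varphi:C\to C'$ be a morphism of complexes, where $C=\prod_{m\ge0}C_{(m)}$ and $C'=\prod_{m\ge0}C'_{(m)}$ as graded spaces. Suppose that $\varphi$ and the differentials have lower triangular matrices. If all diagonal entries of $\varphi$ are weak (strong) equivalences of the diagonal complexes, then $\varphi$ is a weak (strong) equivalence.
\end{lemma}

\begin{proof}
The cone is a triangular complex, with differential $\partial$, say. If its diagonals are exact, the equation $\partial\eta=\xi$ for a cycle $\xi$ is solved one coordinate at a time. If they have contracting homotopies $h_m$, put $h=\prod h_m$ and $u=\partial h+h\partial$. Then $u$ commutes with $\partial$, and $1-u$ is strictly triangular. Each coordinate of $u^{-1}=\sum_s(1-u)^s$ is a finite sum, so $u^{-1}$ is continuous. Now $hu^{-1}$ is a contracting homotopy.
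\end{proof}

We also use a standard consequence of Cartan's Theorem B. If $V\subseteq\CC^s$ is a Stein open set and $f_1,\dots,f_p$ are affine functions with independent linear parts, then their Koszul complex on $\cO(V)$ is a resolution of $\cO(V\cap\{f_1=\dots=f_p=0\})$.

\subsection{The Koszul complex and localizations}\label{koszul}
Let $\bq=(q_{ij})$ be an $n\times n$ matrix with $q_{ii}=q_{ij}q_{ji}=1$. The quantum affine space $\fA=\fA_\bq$ has generators $x_1,\dots,x_n$ and relations $x_jx_i=q_{ij}x_ix_j$. The monomials $x^a=x_1^{a_1}\cdots x_n^{a_n}$ form a basis, and
\[
x^ax^b=c(a,b)x^{a+b},\qquad c(a,b)=\prod_{i<j}q_{ij}^{a_jb_i}.
\]
For $T\subseteq[n]$ put $x_T=x^{1_T}$. For $i\in T$ we have
\begin{equation}\label{ab}
x_T=\alpha_{iT}\,x_ix_{T\setminus i}=\beta_{iT}\,x_{T\setminus i}x_i,
\end{equation}
where $\alpha_{iT}=\prod_{t\in T,\,t<i}q_{it}$ and $\beta_{iT}=\prod_{t\in T,\,t>i}q_{ti}$. Given a right Fr\'echet $\fA$-module $N$ and a left one $M$, let $K(N,M)=\bigoplus_TN\ptn\CC e_T\ptn M$, graded by $|T|$, with
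\begin{equation}\label{diff}
\partial(u\otimes e_T\otimes v)=\sum_{i\in T}\pm\bigl(\alpha_{iT}\,ux_i\otimes e_{T\setminus i}\otimes v-\beta_{iT}\,u\otimes e_{T\setminus i}\otimes x_iv\bigr).
\end{equation}
The sign is $(-1)^{|\{t\in T:\,t<i\}|}$. For $N=M=\fA$ this formula defines the Koszul bimodule resolution of $\fA$ \cite{W}. Renumbering the generators only rescales the $e_T$.

Let $\fA\to A$ be a homomorphism into a nuclear Fr\'echet algebra. It is a \emph{localization} if it induces isomorphisms $H_p(\fA,M)\cong H_p(A,M)$ for all $p$ and all Fr\'echet $A$-bimodules $M$. Taking $M=A\ptn N$, we see that the action map $K(N,A)\to N$ is then a weak equivalence for every right Fr\'echet $A$-module $N$. Conversely, $\fA\to A$ is a localization as soon as $K(A,A)\to A$ is a weak equivalence \cite[Proposition 1.6]{T}. It is an \emph{absolute localization} if $K(A,A)\to A$ is a strong equivalence.

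We apply Lemma \ref{tri} to $K(N,M)$ in two ways. First, group the summands by $|T|$. This shows that $K(N,-)$ and $K(-,M)$ carry equivalences of complexes of modules to equivalences of total complexes, under the above nuclearity condition in the weak case. Second, fix $i$ and group the summands by $|T\setminus i|$. The diagonal complexes are then sums of the two-term complexes
\[
N\ptn M\xrightarrow{\ \pm(\alpha_{iT}\,x_i\otimes1-\beta_{iT}\,1\otimes x_i)\ }N\ptn M,\qquad T\ni i,
\]
which we call the \emph{$x_i$-diagonals}.

\section{The formal geometry of a quantum affine space}\label{geometry}

\subsection{The space $Z$ and its open subsets}
Let $\Delta_\bq$ be the family of all $S\subseteq[n]$ such that $q_{ij}$ is a root of unity for all $i,j\in S$. Fix a nonempty subfamily $\Delta\subseteq\Delta_\bq$ closed under taking subsets. The main case is $\Delta=\Delta_\bq$. Put
\[
Z=\bigcup_{S\in\Delta}\CC^S,\qquad \sigma_j(z)=(q_{1j}z_1,\dots,q_{nj}z_n),\qquad \sigma^k=\sigma_1^{k_1}\cdots\sigma_n^{k_n}.
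\]
Let $G_i$ be the finite group generated by the $q_{ij}$ with $\{i,j\}\in\Delta$. The group $G=\prod G_i$ acts diagonally on $Z$. If $j\in S\in\Delta$, then $\sigma_j$ acts on $\CC^S$ as an element of $G$.

\begin{definition}
By an \emph{open set} $U\subseteq Z$ we mean a $G$-invariant subset that is open in the Euclidean topology of $Z$. Put $U_S=U\cap\CC^S$. We call $U$
\begin{itemize}
\item \emph{Stein} if $U_S$ is Stein for every $S\in\Delta$;
\item a \emph{polydomain} if $U=Z\cap(V_1\times\dots\times V_n)$ for some open, possibly disconnected, neighbourhoods $V_i$ of $0$ in $\CC$;
\item \emph{$\bq$-open} if $0\in U$ and, for each $S\in\Delta$ and each $j$, at least one of $\sigma_j$, $\sigma_j^{-1}$ maps $U_S$ into itself.
\end{itemize}
\end{definition}

Suppose that no $q_{ij}$ with $i\ne j$ is a root of unity. Then $G$ is trivial, every open set is Stein, and every open set containing $0$ is a polydomain. For the contractive plane ($n=2$, $q_{12}=q$, $\Delta=\Delta_\bq$) we have $Z=\CC_{xy}$, and the $\bq$-open sets are the nonempty $q$-open sets.

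\subsection{The presheaf $\cF$}
Let $S\in\Delta$, and let $V\subseteq\CC^S$ be open and $G$-invariant. A function $f\in\cO(V)$ has \emph{type} $a\in\ZZ_+^S$ if $f(\gamma z)=\gamma^af(z)$ for all $\gamma\in G$. We identify types that define the same character of $G$, so that $\cO(V)$ is a finite direct sum over the types. For $f,g$ of types $a,b$ put $f*g=c(a,b)fg$, and extend bilinearly. This is well defined, since $q_{ij}\in G_i\cap G_j$ for $i,j\in S$.

For an open set $U\subseteq Z$ and $k\le k'$ in $\ZZ_+^n$, put
\[
U^{[k,k']}=\{z\in Z:\sigma^lz\in U\text{ for all }l\in[k,k']\cap\ZZ^n\}.
\]
We define a nuclear Fr\'echet space with a continuous multiplication by
\begin{gather*}
\cA_S=\cA_S(U)=\prod_{k\in\ZZ_+^{S^c}}\cO\bigl(U_S^{[0,k]}\bigr)\,x^k,\\
(fx^k)(gx^l)=c(k,l)\,\bigl(f*(g\circ\sigma^k)\bigr)\,x^{k+l}.
\end{gather*}
Both $f$ and $g\circ\sigma^k$ are defined on $U_S^{[0,k+l]}$. The map $\fA\to\cA_S$ given by $x^ax^k\mapsto z^ax^k$ for $a\in\ZZ_+^S$, $k\in\ZZ_+^{S^c}$ is multiplicative.

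To compare different $S$, let $\tau^k$ be the diagonal operator with $(\tau^kz)^a=c(a,k)z^a$. We call $\sum f_k(\tau^kz)z^k$ the \emph{symbol} of $\sum f_kx^k$. Thus every monomial $x^b\in\fA$ has the symbol $z^b$. In terms of symbols,
\[
\cA_S=\prod_{k\in\ZZ_+^{S^c}}\cO(U[k]_S)\,z^k,\qquad U[k]=\tau^{-k}U^{[0,k]}.
\]
For $k'\in\ZZ_+^S$, both $\sigma^{k'}$ and $\tau^{k'}$ act on $\CC^S$ as elements of $G$. Hence
\begin{equation}\label{indep}
U[k+k']_S=U[k]_S,\qquad k'\in\ZZ_+^S.
\end{equation}
For $S'\subseteq S$, Taylor expansion of symbols in the variables $z_i$, $i\in S\setminus S'$, therefore defines a continuous map $\rho:\cA_S\to\cA_{S'}$. These maps are compatible with each other and with the maps from $\fA$.

The products are associative and the maps $\rho$ are multiplicative. Indeed, consider the value at one point of one coefficient of $(uv)w-u(vw)$ or of $\rho(uv)-\rho(u)\rho(v)$. It depends only on finitely many derivatives of finitely many coefficients of $u,v,w$ at finitely many points. By polynomial interpolation we may take $u,v,w$ from $\fA$, and then the value is zero.

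\begin{definition}
The algebra $\cF(U)=\varprojlim_{S\in\Delta}\cA_S(U)$ consists of the families $(u_S)_{S\in\Delta}$ with $\rho(u_S)=u_{S'}$ whenever $S'\subseteq S$.
\end{definition}

With the obvious restriction maps, $\cF$ is a presheaf of nuclear Fr\'echet $\fA$-algebras. They are Arens--Michael algebras. Indeed, the topology of $\cA_S$ is given by the seminorms
\begin{equation}\label{semi}
\Bigl\|\sum f_kx^k\Bigr\|=\sum_{|k|\le m}\sup_{L^{[0,k]}}|f_k|,
\end{equation}
where $m\ge0$ and $L\subseteq U_S$ is compact and $G$-invariant, and each of them satisfies $\|uv\|\le C\|u\|\|v\|$.

For the contractive plane and a $q$-open set $U$ we have $U[k]=U$. The algebras $\cA_\varnothing$, $\cA_{\{1\}}$, $\cA_{\{2\}}$ and $\cF(U)$ are then $\CC_q[[x,y]]$, $\cO(U_x)[[y]]$, $[[x]]\cO(U_y)$ and $\cF_q(U)$. We keep the notation $\cF_q$ for the extended presheaf.

\subsection{The PI-envelope}
The PI-envelope of $\fA$ is its completion with respect to all seminorms $\|\varphi(\cdot)\|$, where $\varphi$ is a homomorphism into a Banach algebra satisfying a polynomial identity. The next statement extends Aristov's description for the contractive plane \cite{A2}, and the nilpotency argument follows his. Put $\Lambda_0=\varnothing$ and
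\[
\Lambda_m=\bigl\{a\in\ZZ_+^n:\{i:a_i\ge m\}\in\Delta\bigr\},\qquad m\ge1.
\]
Each $\Lambda_m$ is a finite union of sets $k+\ZZ_+^S$ with $S\in\Delta$, $k\in\ZZ_+^{S^c}$, and each such set lies in some $\Lambda_m$.

\begin{proposition}\label{PI}
If $\Delta=\Delta_\bq$, then $\cF(Z)$ is the PI-envelope of $\fA_\bq$.
\end{proposition}

\begin{proof}
The algebra $\cF(Z)$ consists of the series $f=\sum f_ax^a$ for which all the seminorms $\|f\|_{m,r}=\sum_{a\in\Lambda_m}|f_a|r^{|a|}$ are finite, and these define its topology. In particular $\fA$ is dense. The algebra $(\cO(\CC^S),*)$ is a finite module over its central subalgebra of $G$-invariants, so it is a PI-algebra. The quotient of $\cA_S(Z)$ by the kernel of \eqref{semi} is a nilpotent extension of a quotient of this algebra. Hence the topology of $\cF(Z)$ is defined by homomorphisms into Banach PI-algebras.

Conversely, let $\varphi$ map $\fA$ into a Banach PI-algebra. The finitely generated PI-algebra $\varphi(\fA)$ has a nil Jacobson radical, and its simple modules are finite dimensional \cite[Section 13.10]{MR}. On a simple module each $x_i$ is zero or invertible, since its kernel is a submodule. If $q_{ij}$ is not a root of unity, determinants show that $x_i$ and $x_j$ are not both invertible. So $\varphi(x_ix_j)$ lies in the radical and is nilpotent. It follows that, for some $m$, $\varphi(x^a)=0$ whenever $a\notin\Lambda_m$. Thus $\|\varphi(f)\|\le C\|f\|_{m,r}$ for large $r$.
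\end{proof}

\subsection{The \v Cech resolution}
A \emph{diagram} $\cE$ is a family of spaces $\cE_S$, $S\in\Delta$, with compatible maps $\cE_S\to\cE_{S'}$ for $S'\subseteq S$. Number the members of $\Delta$ as $S_1,S_2,\dots$, and form the \v Cech complex
\[
\check C^p(\cE)=\bigoplus_{i_0<\dots<i_p}\cE_{S_{i_0}\cap\dots\cap S_{i_p}}.
\]
For the diagram $\cA=(\cA_S)$, its cohomology in degree zero is $\cF(U)$. For $T\in\Delta$, let $\cE^T$ be the diagram $S\mapsto\cE_{S\cap T}$. The augmented complex
\begin{equation}\label{cone}
0\to\cE_T\to\check C^0(\cE^T)\to\check C^1(\cE^T)\to\cdots
\end{equation}
is contractible, by the usual homotopy that inserts the index of $T$.

\begin{proposition}\label{cech}
The map $\cF(U)\to\check C(\cA)$ is a weak equivalence if $U$ is Stein, and a strong equivalence if $U$ is a polydomain.
\end{proposition}

\begin{proof}
The set $\Lambda_m\setminus\Lambda_{m-1}$ is a finite union of fibres of the map $a\mapsto(\min(a_i,m))_i$. Such a fibre has the form $b+\ZZ_+^T$, where $T=\{i:b_i=m\}\in\Delta$. List these fibres by increasing $m$, and for fixed $m$ by increasing $|b|$. We obtain a partition $C_0,C_1,\dots$ of $\ZZ_+^n$ in which every union $C_0\cup\dots\cup C_\nu$ is closed downwards. So the monomials with exponents in $\bigcup_{\mu\ge\nu}C_\mu$ span an ideal $J_\nu$ of $\CC[z_1,\dots,z_n]$.

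Given $S\in\Delta$, write $J_\nu=\bigoplus_{k\in\ZZ_+^{S^c}}J_{\nu,k}z^k$ with ideals $J_{\nu,k}\subseteq\CC[z_i:i\in S]$. For fixed $k$ we have $J_{\nu,k}=0$ for large $\nu$. Let $\mathcal J_{\nu,S}\subseteq\cA_S$ consist of the symbols whose $k$th coefficient is, for each $k$, a section of the ideal sheaf generated by $J_{\nu,k}$. These spaces form a subdiagram $\mathcal J_\nu$ of $\cA$, and $\mathcal J_0=\cA$. Put $\cP_\nu=\mathcal J_\nu/\mathcal J_{\nu+1}$.

Let $C_\nu=b+\ZZ_+^T$. The module $J_{\nu,k}/J_{\nu+1,k}$ vanishes unless $k\in b|_{S^c}+\ZZ_+^{T\setminus S}$. In that case it is generated by $z^{b|_S}$, with annihilator $(z_i:i\in S\setminus T)$. The flatness of holomorphic germs over polynomials and Theorem B give
\begin{equation}\label{layer}
\cP_{\nu,S}=\prod_{k\in b|_{S^c}+\ZZ_+^{T\setminus S}}\cO(U[k]_{S\cap T})\,z^{b|_S+k}.
\end{equation}
Replacing $S$ by $S\cap T$ only shifts the index $k$ by $b|_{S\setminus T}$. By \eqref{indep}, the map $\cP_{\nu,S}\to\cP_{\nu,S\cap T}$ is bijective. Thus $\cP_\nu\cong\cP_\nu^T$, and $\check C(\cP_\nu)$ is exact in positive degrees by \eqref{cone}.

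A cocycle of positive degree with values in $\mathcal J_\nu$ can therefore be moved into $\mathcal J_{\nu+1}$ by the coboundary of a cochain with values in $\mathcal J_\nu$. The sum of these corrections converges, being finite in each coefficient. This proves the first assertion.

If $U$ is a polydomain, every $U[k]_S$ is a product of plane open sets $V\ni0$. The $C_\nu$ cut $k+\ZZ_+^S$ into finitely many products of points and rays. Apply in each variable, with $m$ large, the Taylor decomposition
\[
\cO(V)=\CC\oplus\CC z\oplus\dots\oplus\CC z^{m-1}\oplus z^m\cO(V),
\]
and group the summands according to the $C_\nu$. This realizes the spaces \eqref{layer} as subspaces of $\cA_S$ and gives a topological decomposition $\cA_S=\prod_\nu\cP_{\nu,S}$. It commutes with Taylor expansion. So the augmented \v Cech complex of $\cA$ is a product of admissible complexes of the form \eqref{cone}.
\end{proof}

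\section{The localizations along a coordinate subspace}\label{faces}

In this section $S\in\Delta$ is fixed, $A=\cA_S(U)$ and $V=U_S$.

\subsection{The homogeneous components}
Give the element $fx^k\otimes e_T\otimes gx^l$ the weight $k+1_{T\setminus S}+l\in\ZZ_+^{S^c}$. The differential preserves weights. Hence $K(A,A)\to A$ is the product of its components
\[
K_d\to\cO(V^{[0,d]})\,x^d,\qquad d\in\ZZ_+^{S^c}.
\]
We regard the box $[0,d]$ as a cell complex whose cells are the lattice cubes $[k,k']$ with $k'-k\in\{0,1\}^n$.

\begin{lemma}\label{untwist}
The complex $K_d$ is isomorphic to the total complex of
\[
\bigoplus_{[k,k']}\cO\bigl(V^{[0,k]}\times V^{[k',d]}\bigr)\otimes\textstyle\bigwedge\CC^S\otimes[k,k'].
\]
One differential is the Koszul differential of the functions $z_i-w_i$, $i\in S$, where $(z,w)$ are the coordinates of the product. The other is the cellular boundary combined with restriction of functions. The augmentation is the sum, over the vertices, of the restrictions to $z=w$.
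\end{lemma}

\begin{proof}
Let $f,g$ have types $a,b$. Put $T'=T\cap S$ and $k'=k+1_{T\setminus S}$, and define the scalar $\kappa_0$ by $x^kx_T=\kappa_0x_{T'}x^{k'}$. Send
\[
fx^k\otimes e_T\otimes gx^l\longmapsto\pm\kappa\,f(z)\,g(\sigma^{k'}w)\otimes e_{T'}\otimes[k,k'],
\]
where $\kappa=\kappa_0\,c(k',l)\,c(a,1_{T'})\,c(a+1_{T'},b)$ and the sign is that of the shuffle $(T',T\setminus S)$. This is a topological isomorphism of graded spaces. The constant is chosen so that
\[
(fx^k)\,x_T\,(gx^l)=\kappa\,z^{1_{T'}}f(z)\,g(\sigma^{k'}z)\,x^d.
\]
For $i\in S$, the two terms of \eqref{diff} become multiplication by $z_i$ and by $w_i$. For $i\notin S$, they become the restrictions to two opposite faces of the cube. In each case, apart from the standard signs, there is a constant factor that depends only on the indices and the types. By \eqref{ab}, each term of \eqref{diff} preserves the product $ux_Tv$. Testing on monomials therefore shows that all these factors are $1$. The displayed identity with $T=\varnothing$ gives the augmentation.
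\end{proof}

\subsection{The exactness criterion}
For $z\in Z$ and $d\in\ZZ_+^n$ put
\begin{equation}\label{Pi}
W=\{l\in[0,d]\cap\ZZ^n:\sigma^lz\notin U\},\qquad
\Pi_U(z,d)=\bigcup_{l,l'\in W,\ l\le l'}[l,l'].
\end{equation}
A nonempty space is \emph{acyclic} if its reduced homology with complex coefficients vanishes. For $z\in\CC^S$, the $G$-invariance of $U$ gives
\begin{equation}\label{prod}
\Pi_U(z,d)=\Pi_U(z,d|_{S^c})\times[0,d|_S].
\end{equation}

\begin{proposition}\label{criterion}
Let $U$ be Stein. Then $\fA\to\cA_S(U)$ is a localization if and only if $\Pi_U(z,d)$ is empty or acyclic for all $z\in\CC^S$ and $d\in\ZZ_+^n$.
\end{proposition}

\begin{proof}
By \eqref{prod} it suffices to consider $d\in\ZZ_+^{S^c}$. For a cell $Q=[k,k']$ of $[0,d]$ put $V_Q=V^{[0,k]}\cap V^{[k',d]}$. Add an empty cell of dimension $-1$, for which $V_Q=V^{[0,d]}$. The Koszul complex at $Q$ in Lemma \ref{untwist} is a resolution of $\cO(V_Q)$. So the augmented complex $K_d$ has the same homology as
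\[
\mathcal C=\bigoplus_Q\cO(V_Q)\,Q
\]
with the cellular boundary. For $z\in\CC^S$, let $C(z)$ be the augmented cellular chain complex of $[0,d]$ modulo the subcomplex spanned by the cells with $z\notin V_Q$.

We claim that $\mathcal C$ is exact if and only if all $C(z)$ are exact. Let $\mathcal C$ be exact, and fix $\zeta\in\CC^S$. The Koszul complex of the functions $z_i-\zeta_i$ on $\cO(V_Q)$ resolves $\CC$ if $\zeta\in V_Q$, and is exact otherwise. Hence their Koszul complex on $\mathcal C$, which is exact, has the same homology as $C(\zeta)$.

Conversely, let all $C(z)$ be exact, and let $\cO\to\mathcal G^\bullet$ be the Godement resolution on $\CC^S$. Its terms have the form $\mathcal G^p(Y)=\prod_{z\in Y}E^p_z$ with vector spaces $E_z^p$. For each $p$ the complex
\[
\bigoplus_Q\mathcal G^p(V_Q)\,Q=\prod_zC(z)\otimes E_z^p
\]
is exact. Since $V_Q$ is Stein, $\mathcal G^\bullet(V_Q)$ resolves $\cO(V_Q)$. So $\mathcal C$ is exact, which proves the claim.

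It remains to compute the homology of $C(z)$. If the set $W$ in \eqref{Pi} is empty, $C(z)$ is the augmented chain complex of a box and is exact. Otherwise put
\[
Y_-=\bigcup_{l\in W}[0,l],\qquad Y_+=\bigcup_{l\in W}[l,d].
\]
We have $z\notin V_Q$ exactly when $Q\subseteq Y_-\cup Y_+$. So $C(z)$ is the chain complex of the pair $([0,d],Y_-\cup Y_+)$. Both $Y_-$ and $Y_+$ are star-shaped, and $Y_-\cap Y_+=\Pi_U(z,d)$. The exact sequence of the pair and the Mayer--Vietoris sequence give $H_{p+2}(C(z))\cong\widetilde H_p(\Pi_U(z,d))$ for all $p$.
\end{proof}

\subsection{The splitting}

\begin{proposition}\label{absolute}
If $U$ is a $\bq$-open polydomain, then $\fA\to\cA_S(U)$ is an absolute localization.
\end{proposition}

\begin{proof}
Write $V=\prod_{i\in S}V_i$. Split $S^c$ into $I_-$ and $I_+$ so that $\sigma_j^{-1}V\subseteq V$ for $j\in I_-$ and $\sigma_jV\subseteq V$ for $j\in I_+$. If $k=k_-+k_+$ is the corresponding splitting of $k\in\ZZ_+^{S^c}$, then $V^{[0,k]}=\sigma^{-k_-}V$. So the elements of $A$ are uniquely written as $\sum x^{k_-}f_kx^{k_+}$ with $f_k\in\cO(V)$.

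Renumber the generators so that $I_-$ comes first, then $S$ in its original order, and then $I_+$. Consider the subalgebras $R_i=\cO(V_i)$ for $i\in S$ and $R_i=\CC[[x_i]]$ for $i\notin S$. The $*$-product of functions of single variables, taken in increasing order, is their ordinary product. Hence multiplication is a topological isomorphism
\[
R_1\ptn\cdots\ptn R_n\to A.
\]
If $t<m$ and $m\in S$, then $q_{tm}V_m\subseteq V_m$. This follows from $G$-invariance for $t\in S$, and from the choice of $I_-$ for $t\in I_-$. Thus for all $t<m$ the substitution $x_m\mapsto q_{tm}x_m$ is a continuous endomorphism of $R_m$, and $r(x_m)x_t=x_t\,r(q_{tm}x_m)$ for $r\in R_m$.

It follows that $A^{(m)}=R_1\ptn\cdots\ptn R_m\subseteq A$ is stable under right multiplication by $x_1,\dots,x_m$. We obtain subcomplexes
\[
K^{(m)}=\bigoplus_{T\subseteq[m]}A^{(m)}\ptn\CC e_T\ptn A,
\]
with $K^{(0)}=1\otimes A$ and $K^{(n)}=K(A,A)$. The augmentation maps $K^{(0)}$ isomorphically onto $A$. So it suffices to prove that each inclusion $K^{(m-1)}\to K^{(m)}$ is a strong equivalence.

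Apply Lemma \ref{tri}, grouping the summands by $|T\setminus m|$. For $m\in T\subseteq[m]$ we have $\beta_{mT}=1$, and we put $\lambda=\alpha_{mT}^{-1}=\prod_{t\in T\setminus m}q_{tm}$. Up to a scalar and the tensor factor $A^{(m-1)}$, the corresponding $x_m$-diagonal is
\[
\delta=x_m\otimes1-1\otimes\lambda x_m:R_m\ptn A\to R_m\ptn A.
\]
The diagonal entry of the inclusion is the map $j(v)=1\otimes v$ into the target of $\delta$. Make $A$ a left $R_m$-module by $r\cdot v=r(\lambda x_m)v$. Then $R_m\ptn A$ is a module over $R_m\ptn R_m$. Define continuous maps
\[
\mu(r\otimes v)=r\cdot v,\qquad h(r\otimes v)=\frac{r(z)-r(w)}{z-w}\cdot(1\otimes v),
\]
where the divided difference is an element of $R_m\ptn R_m$. They satisfy $\mu\delta=0$, $\mu j=1$, $h\delta=1$ and $\delta h=1-j\mu$. So $j$ is a strong equivalence.
\end{proof}

\section{The localization property of the presheaf $\cF$}\label{gluing}

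In the next two statements, \emph{equivalence} means weak equivalence if $U$ is Stein. If $U$ is a polydomain, it may also be read throughout as strong equivalence.

\subsection{The gluing}

\begin{lemma}\label{excision}
For $S,S'\in\Delta$, the map $K(\cA_S,\cA_{S'})\to K(\cA_S,\cA_{S\cap S'})$ is an equivalence.
\end{lemma}

\begin{proof}
It suffices to pass from $S'$ to $S''=S'\setminus i$ for one $i\in S'\setminus S$. By Lemma \ref{tri}, we may do this on the $x_i$-diagonals. Write $\cA_S=\prod_mN_m$ according to the exponent $m$ of the formal variable $x_i$. Right multiplication by $x_i$ is strictly triangular for this decomposition, and the $N_m$ are nuclear. By Lemma \ref{tri} again, it remains to show that
\[
\rho:\bigl(\cA_{S'}\xrightarrow{\ x_i\ }\cA_{S'}\bigr)\longrightarrow\bigl(\cA_{S''}\xrightarrow{\ x_i\ }\cA_{S''}\bigr)
\]
is an equivalence, where $x_i$ acts on the left.

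On symbols, $x_i$ acts as $z_i\Gamma$, where $\Gamma$ is the substitution $z_j\mapsto q_{ji}z_j$ for $j<i$. On each coefficient, $\Gamma$ acts by a nonzero scalar and an element of $G$. So it is an automorphism of both spaces, and it commutes with $\rho$. We may therefore replace $x_i$ by multiplication by $z_i$. This operator is injective on both spaces. Setting $z_i=0$ identifies both cokernels, compatibly with $\rho$, with
\[
\prod_{k\in\ZZ_+^{(S')^c}}\cO(U[k]_{S''})\,z^k.
\]
Here we use Theorem B for $\cA_{S'}$ and \eqref{indep} for $\cA_{S''}$. For a polydomain both short exact sequences split, a section being given by the symbols independent of $z_i$.
\end{proof}

\begin{proposition}\label{glue}
If $K(\cA_S,\cA_S)\to\cA_S$ is an equivalence for every $S\in\Delta$, then so is $K(\cF(U),\cF(U))\to\cF(U)$. For weak equivalences the converse also holds.
\end{proposition}

\begin{proof}
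Put $F=\cF(U)$, fix $S$, and consider the commutative squares
\[
\begin{array}{ccc}
K(\cA_S,F)&\to&K(\cA_S,\check C(\cA))\\
\downarrow&&\downarrow\\
K(\cA_S,\cA_S)&\to&K(\cA_S,\check C(\cA^S))
\end{array}
\qquad
\begin{array}{ccc}
K(F,F)&\to&K(\check C(\cA),F)\\
\downarrow&&\downarrow\\
F&\to&\check C(\cA).
\end{array}
\]
The horizontal arrows are equivalences, by Proposition \ref{cech} and \eqref{cone}. The right arrow of the first square is an equivalence, by Lemma \ref{excision} and by Lemma \ref{tri} applied to the \v Cech degree. Hence so is its left arrow. Therefore $K(\cA_S,F)\to\cA_S$ is an equivalence if and only if $K(\cA_S,\cA_S)\to\cA_S$ is one.

If this holds for all $S$, then the right arrow of the second square is an equivalence by Lemma \ref{tri}, and so is the left one. Conversely, if $\fA\to F$ is a localization, then $K(\cA_S,F)\to\cA_S$ is a weak equivalence, because $\cA_S$ is a right $F$-module (Subsection \ref{koszul}).
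\end{proof}

\subsection{The main result on localizations}

\begin{theorem}\label{main}
Let $n$ and $\bq$ be arbitrary, and let $U\subseteq Z$ be a Stein open set.
\begin{enumerate}
\item[(i)] The homomorphism $\fA_\bq\to\cF(U)$ is a localization if and only if every set $\Pi_U(z,d)$, $z\in Z$, $d\in\ZZ_+^n$, defined by \eqref{Pi}, is empty or acyclic.
\item[(ii)] This condition holds if $U$ is $\bq$-open. If $n=2$, it always holds.
\item[(iii)] If $U$ is a $\bq$-open polydomain, then $\fA_\bq\to\cF(U)$ is an absolute localization. In particular, this is so for every $\bq$-open $U$ if no $q_{ij}$ with $i\ne j$ is a root of unity.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) follows from Propositions \ref{criterion} and \ref{glue}, and (iii) from Propositions \ref{absolute} and \ref{glue}.

For (ii), let $U$ be $\bq$-open and $z\in\CC^S$. Define a vertex $v$ of $[0,d]$ by $v_j=0$ if $\sigma_jU_S\subseteq U_S$, and $v_j=d_j$ otherwise. The set $W$ in \eqref{Pi} is stable under replacing any coordinate $l_j$ by $v_j$. So if $l\le l'$ lie in $W$, then $\Pi_U(z,d)$ contains the box $[\min(l,v),\max(l',v)]$. This box contains both $[l,l']$ and $v$. Thus $\Pi_U(z,d)$ is empty or star-shaped about $v$.

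Now let $n=2$. For $z=0$, the set $\Pi_U(z,d)$ is empty or equal to $[0,d]$. Any other $z$ lies in some $\CC^S$ with $|S^c|\le1$. Then $\Pi_U(z,d|_{S^c})$ is empty, a point or a segment, and \eqref{prod} applies.
\end{proof}

\begin{corollary}\label{plane}
Let $q\ne0$ not be a root of unity. Then $\fA_q\to\cF_q(U)$ is a localization for every Euclidean open set $U\subseteq\CC_{xy}$. If $|q|<1$ and $U$ is $q$-open, then $\CC_q[[x,y]]$, $\cO(U_x)[[y]]$, $[[x]]\cO(U_y)$ and $\cF_q(U)$ are absolute localizations of $\fA_q$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} and Proposition \ref{absolute} with $n=2$.
\end{proof}

\begin{corollary}
The PI-envelope of every quantum affine space is an absolute localization. Its global dimension and its bidimension equal $n$, as do those of $\cF(U)$ for every $\bq$-open polydomain $U$.
\end{corollary}

\begin{proof}
The space $Z$ is a $\bq$-open polydomain, so the first assertion follows from Proposition \ref{PI} and Theorem \ref{main}. For $F=\cF(U)$, the complex $K(F,F)$ is a free bimodule resolution of length $n$. On the module $\CC$ given by the character at the origin, all $x_i$ act as zero. Hence $\operatorname{Tor}_n^F(\CC,\CC)=\CC$.
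\end{proof}

\begin{example}
Let $n=3$, $\Delta=\Delta_\bq$, and $q_{ij}=q$ for $i<j$, where $q$ is not a root of unity. Take $U=Z\setminus\{(q,0,0)\}$, $z=(1,0,0)$ and $d=(0,1,1)$. Then $\Pi_U(z,d)$ consists of the two points $(0,1,0)$ and $(0,0,1)$. So $\fA_\bq\to\cF(U)$ is not a localization.
\end{example}

\section{Applications to the joint spectra}\label{spectra}

Suppose that $G$ is trivial. Every $z\in Z$ then defines a one-dimensional $\fA$-module $\CC(z)$, which is an $\cF(U)$-module if $z\in U$. Let $X$ be a left Banach $\fA$-module. We write $N\perp X$ if $K(N,X)$ is exact. The \emph{Taylor spectrum} $\operatorname{Sp}(X)$ is the set of $z\in Z$ for which $\CC(z)\perp X$ fails.

We use two facts on a bounded complex of Banach spaces whose differentials depend holomorphically on a parameter \cite[Section 2.1]{EP}. The set of parameters at which it is exact is open. If it is exact at all points of a Stein open set, then its complex of holomorphic sections over that set is exact.

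\begin{theorem}\label{trans}
Let $U\subseteq Z$ be a Stein open set. If $U\cap\operatorname{Sp}(X)=\varnothing$, then $\cF(U)\perp X$. The converse holds whenever $U$ satisfies the condition of Theorem \ref{main}(i).
\end{theorem}

\begin{proof}
The complex $K(\cA_S,X)$ is triangular with respect to the degree $|k|$ in the formal variables. Its diagonal part at $k$ consists of the holomorphic sections of the family $z\mapsto K(\CC(\sigma^kz),X)$ over $U_S^{[0,k]}$. Since $\sigma^kz\in U$ on this set, the diagonals are exact. So $K(\cA_S,X)$ is exact for all $S$. By Proposition \ref{cech}, $K(\cF(U),X)$ is exact.

Conversely, let $\cF(U)\perp X$ and $z\in U$. Then the total complex
\[
K\bigl(\CC(z),K(\cF(U),X)\bigr)\cong K\bigl(K(\CC(z),\cF(U)),X\bigr)
\]
is exact. By Theorem \ref{main}, $K(\CC(z),\cF(U))\to\CC(z)$ is a weak equivalence of nuclear complexes. Hence $K(\CC(z),X)$ is exact.
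\end{proof}

For the plane, define the \emph{Putinar spectrum} as in \cite{D1}, but for the Euclidean topology. Thus a point lies outside it if it has a neighbourhood all of whose open subsets $U$ satisfy $\cF_q(U)\perp X$. Since $\operatorname{Sp}(X)$ is closed, Theorems \ref{main}(ii) and \ref{trans} give the following.

\begin{corollary}
Let $q$ not be a root of unity, and let $X$ be a left Banach $\fA_q$-module. For every open $U\subseteq\CC_{xy}$, we have $\cF_q(U)\perp X$ if and only if $U\cap\operatorname{Sp}(X)=\varnothing$. The Putinar spectrum of $X$ for the Euclidean topology equals $\operatorname{Sp}(X)$.
\end{corollary}

\section{Appendix: Localizations that are not absolute}\label{app}

We show that the conclusion of Theorem \ref{main}(iii) extends neither to all open sets of the quantum plane nor to all $\bq$-open Stein sets.

\subsection{An open subset of $\CC_{xy}$}
The first example rests on the absence of a linear extension operator, a phenomenon that goes back to Mityagin and Henkin \cite{MH}.

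\begin{proposition}
If $q$ is not a root of unity, there is a polydomain $U\subseteq\CC_{xy}$ for which the localization $\fA_q\to\cF_q(U)$ is not absolute.
\end{proposition}

\begin{proof}
Take small discs $D=\{|z-a|<r\}$ and $D'=\{|z-a'|<r'\}$ near $1$ whose boundaries cross, and a small disc $D_0$ centred at $0$. Put
\[
U_x=V=D\cup qD'\cup D_0,\qquad U_y=D_0,\qquad V'=q^{-1}V.
\]
The lens $Y=D\cap D'$ is a component of $V\cap V'$.

Suppose that $F=\cF_q(U)$ is an absolute localization, and put $A=\cA_{\{1\}}$. The augmented complex $K(F,F)\to F$ is bounded and admissible, and it consists of free left $F$-modules. So it splits over $F$. Applying $A\ptn_F-$, we see that $K(A,F)\to A$ is a strong equivalence. By the proof of Proposition \ref{glue}, so is $K(A,A)\to A$.

Consider its component of weight $d=(0,1)$. By Lemma \ref{untwist}, the term of degree zero is
\[
\cO(V\times(V\cap V'))\oplus\cO((V\cap V')\times V'),
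\]
and the edge of $[0,d]$ carries $\cO(V\times V')$. Extend $f\in\cO(Y)$ by zero to $V\cap V'$. The augmentation kills the pair $(-f(w),f(z))$. Apply the contracting homotopy to this pair and take the component on the edge. Its restriction to $z=w$ is $f$. We thus obtain a continuous linear operator
\[
E:\cO(Y)\to\cO(D\times D'),\qquad (Ef)(z,z)=f(z).
\]

Let $\varphi$ map $Y$ conformally onto the unit disc. Put $t(z,w)=\max(|z-a|/r,\,|w-a'|/r')$ and $M_m(s)=\sup_{t\le s}|E(\varphi^m)|$. By continuity of $E$, we have $M_m(1/2)\le C\theta^m$ for some $\theta\in(0,1)$, and $\sup_mM_m(s)<\infty$ for each $s<1$. By the three circles theorem, $\log M_m$ is a convex function of $\log s$. Interpolate between $1/2$ and $s$, let $m\to\infty$, and then let $s\to1$. For $z\in Y$ with $t(z,z)>1/2$ this gives
\[
\log\frac1{|\varphi(z)|}\ge\frac{\log(1/\theta)}{\log2}\,\log\frac1{t(z,z)}.
\]
Let $z$ tend to a vertex $p$ of the lens along the bisector of its angle $\omega<\pi$. The right side is at least a positive multiple of $|z-p|$, whereas the left side is $O(|z-p|^{\pi/\omega})$. This is a contradiction.
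\end{proof}

\subsection{A pseudoconvex domain in $\CC^3$}
If all $q_{ij}=1$ and $\Delta=\Delta_\bq$, then $\cF=\cO$, and every open neighbourhood of $0$ in $\CC^n$ is $\bq$-open.

\begin{theorem}\label{hefer}
There is a bounded pseudoconvex domain $\Omega\subseteq\CC^3$, containing $0$, for which no continuous linear operators $H_i:\cO(\Omega)\to\cO(\Omega\times\Omega)$ satisfy
\begin{equation}\label{H}
\varphi(\zeta)-\varphi(\zeta')=\sum_{i=1}^3(\zeta_i-\zeta_i')\,(H_i\varphi)(\zeta,\zeta'),\qquad\varphi\in\cO(\Omega).
\end{equation}
Consequently, neither $\CC[\zeta_1,\zeta_2,\zeta_3]\to\cO(\Omega)$ nor $\cO(\CC^3)\to\cO(\Omega)$ is an absolute localization.
\end{theorem}

The domain is fibred over a disc. Its fibres are arranged so that operators $H_i$ would obey estimates for all rotations of one nonconvex balanced domain at once. Averaging over the rotations then gives a contradiction.

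\begin{proof}
For both homomorphisms, absoluteness means that the augmented Koszul complex of the functions $\zeta_i-\zeta_i'$ on $\cO(\Omega\times\Omega)$ is admissible. A contracting homotopy, applied to $\varphi(\zeta)-\varphi(\zeta')$, would give \eqref{H}. So it suffices to prove the first assertion.

\emph{Step 1: the domain.} On $\CC^2$ put
\[
h(z)=\max\bigl(|z_1|,\,|z_2|,\,17|z_1z_2|^{1/2}\bigr).
\]
This function is continuous and positive off the origin, $h(tz)=|t|h(z)$, and $\log h$ is plurisubharmonic. By compactness, there are $\gamma_0,\dots,\gamma_r\in SU(2)$ such that every $\gamma\in SU(2)$ satisfies
\begin{equation}\label{net}
2^{-1/2}\,h\circ\gamma_j\le h\circ\gamma\le2^{1/2}\,h\circ\gamma_j
\end{equation}
for some $j$. Choose positive multiples $h_j$ of $h\circ\gamma_j$ with $h_0\ge h_1\ge\dots\ge h_r$.

Let $B_j$ be the set of sums of at most $j$ distinct numbers $2^{-s}$, $s\ge3$. Thus $B_0=\{0\}$, and we put $B_{-1}=\varnothing$. Each $B_j$ is a countable compact subset of $[0,1/4]$, and each of its points is a limit of points of $B_{j+1}\setminus B_j$. For $b\in B_j\setminus B_{j-1}$, $1\le j\le r$, put $\delta_b=\operatorname{dist}(b,B_{j-1})>0$. Choose positive rational numbers $\varepsilon_b$ with
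\[
\prod_b\delta_b^{\varepsilon_b}>\eta:=2^{-1/(r+1)}.
\]
On the disc $D=\{|u|<1/2\}$ define
\[
v_j(u)=\prod_{b\in B_r\setminus B_j}|u-b|^{\varepsilon_b},\qquad0\le j\le r.
\]
All factors are less than $1$. Hence the partial products decrease, and $\log v_j$ is subharmonic. We have $v_r=1$, and
\[
v_j\le1\text{ on }D,\qquad v_j>\eta\text{ on }B_j,\qquad v_j=0\text{ on }B_r\setminus B_j.
\]
Put
\[
\Omega=\bigl\{(z,u)\in\CC^2\times D:\ \max_jv_j(u)h_j(z)<1\bigr\}.
\]
As a sublevel set of a plurisubharmonic function on $\CC^2\times D$, it is open and pseudoconvex. It is bounded since $v_r=1$. It is connected since it contains $\{0\}\times D$ and has balanced fibres.

\emph{Step 2: the choice of a fibre.} Suppose that the $H_i$ exist. We choose points $b_j\in B_j\setminus B_{j-1}$ inductively, starting from $b_0=0$. Suppose that $b_j$ has been chosen. We have $v_i(b_j)=0$ for $i<j$, and $v_ih_i\le h_j$ for $i\ge j$. So there is a closed disc $D_j$ centred at $b_j$ with
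\[
M_j=\{h_j\le1/2\}\times D_j\subseteq\Omega.
\]
By continuity, there are a compact set $L_j\subseteq\Omega$ and a constant $C_j$ such that
\begin{equation}\label{cont}
\sup_{M_j\times M_j}|H_i\varphi|\le C_j\sup_{L_j}|\varphi|\qquad\text{for all }i\text{ and }\varphi.
\end{equation}
The partial products of $v_j$ are continuous and decrease to $v_j$. By compactness, one of them, $\tilde v_j$, satisfies $\tilde v_j(u)h_j(z)<1$ on $L_j$. Note that $\tilde v_j(b_j)>\eta$. The open set
\[
O_j=\bigcap_{i\le j}\bigl(\operatorname{int}D_i\cap\{\tilde v_i>\eta\}\bigr)
\]
therefore contains $b_j$, by induction. If $j<r$, we choose $b_{j+1}\in O_j\cap(B_{j+1}\setminus B_j)$.

Finally put $b=b_r$ and $v=\prod_{j=0}^r\tilde v_j$. Then $v(b)>1/2$. For every $j$, we have $b\in D_j$ and $v(u)h_j(z)<1$ on $L_j$.

\emph{Step 3: a right inverse of multiplication.} Since the exponents in $v$ are rational, for infinitely many even $N=2m$ there is a polynomial $p_N(u)$ with $|p_N|=v^N$. Fix such an $N$, and let $\mathcal H_N$ be the space of homogeneous polynomials of degree $N$ on $\CC^2$. If $g$ is one of the functions $h_j$ or $h\circ\gamma$, we write $\|\cdot\|_g$ for the supremum norm on $\{g\le1\}$ or on $\{g\le1\}^2$.

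For $f\in\mathcal H_N$ put $\varphi(z,u)=f(z)p_N(u)/p_N(b)$. Then $|\varphi|\le2^N\|f\|_{h_j}$ on $L_j$. The functions $F_i(z,w)=(H_i\varphi)((z,b),(w,b))$ satisfy
\[
f(z)-f(w)=\sum_{i=1}^2(z_i-w_i)F_i(z,w).
\]
Let $F_i^s$ be the part of the Taylor series of $F_i$ of bidegree $(s,N-1-s)$. By \eqref{cont} and Cauchy's inequality, $\|F_i^s\|_{h_j}\le C_j4^N\|f\|_{h_j}$. Comparing bidegrees, we get
\[
\sum_iz_iF_i^{N-1}=f(z),\qquad\sum_iz_iF_i^{s-1}=\sum_iw_iF_i^s\quad(0<s<N).
\]
Hence $\sum_iz_iF_i^s(z,z)=f(z)$ for all $s$. So $Ef=\sum_iz_iF_i^{m-1}$ defines a linear map
\[
E:\mathcal H_N\to\mathcal H_m\otimes\mathcal H_m,\qquad(Ef)(z,z)=f(z).
\]
It satisfies $\|Ef\|_{h_j}\le C4^N\|f\|_{h_j}$ for all $j$, with $C$ independent of $N$. Both $f$ and $Ef$ are homogeneous of total degree $N$. So the same estimate holds for $h\circ\gamma_j$, and \eqref{net} gives
\[
\|Ef\|_{h\circ\gamma}\le C8^N\|f\|_{h\circ\gamma}\qquad\text{for all }\gamma\in SU(2).
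\]

\emph{Step 4: averaging.} With the normalized Haar measure, put
\[
(\bar Ef)(z,w)=\int_{SU(2)}\bigl(E(f\circ\gamma)\bigr)(\gamma^{-1}z,\gamma^{-1}w)\,d\gamma.
\]
Then $\|\bar Ef\|_h\le C8^N\|f\|_h$, and $\bar E$ is an equivariant right inverse of the multiplication $\mathcal H_m\otimes\mathcal H_m\to\mathcal H_N$. By the Clebsch--Gordan formula, the irreducible module $\mathcal H_N$ occurs once in $\mathcal H_m\otimes\mathcal H_m$. So this right inverse is unique, and $\bar Ef$ is $\binom Nm^{-1}$ times the part of $f(z+w)$ of bidegree $(m,m)$.

Take $f=(z_1z_2)^m$, for which $\|f\|_h\le17^{-N}$. Evaluating $\bar Ef$ at $z=(1,0)$, $w=(0,1)$, we obtain
\[
2^{-N}\le\binom Nm^{-1}\le C\,(8/17)^N.
\]
This is false for large $N$.
\end{proof}

Theorem \ref{hefer} answers \cite[Question 6.1]{AP} in the negative. No such domain exists in $\CC$, where the divided difference satisfies \eqref{H}. We do not know whether one exists in $\CC^2$.

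\end{document}
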